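\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The pro-supersolvable topology on a free group: denseness via affine actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\textbf{Abstract.}}
\noindent Marion, Silva and Tracey proved that one can decide whether a finitely generated subgroup $H$ of a free group $F$ of arbitrary rank is dense in the pro-supersolvable topology. We give a short proof of their theorem. Denseness fails exactly when $F$ has an affine action on some prime field in which $H$ fixes $0$ and some generator of $F$ sends $0$ to $1$. This is a system of polynomial equations that can be read off from the generators of $H$, and an argument in the style of Euclid shows that its solvability is decidable. Beyond the definitions, the proof uses only the weak Nullstellensatz and the primitive element theorem.

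\section{Introduction}\label{intro}

Since the work of Marshall Hall \cite{Hall50}, the finite quotients of a free group have been studied through the topologies that they define. Let $\mathbf{V}$ be a pseudovariety of finite groups, that is, a class closed under subgroups, quotients and finite direct products. The pro-$\mathbf{V}$ topology on a group $G$ has as basic open sets the cosets of the kernels of homomorphisms from $G$ to members of $\mathbf{V}$. A subgroup which is dense in this topology is called $\mathbf{V}$-dense. One of the first algorithmic problems about these topologies is the following.\\

\noindent\textbf{Question.} Can one decide whether a given finitely generated subgroup of a free group is $\mathbf{V}$-dense?\\

The answer is yes for finite $p$-groups \cite{RZ}, for finite nilpotent groups \cite{MSW}, and for finite abelian and finite metabelian groups \cite{MSTmeta}. With the solvable case in view, Marion, Silva and Tracey \cite{MST} settled the question for the pseudovariety $\mathbf{Su}$ of finite supersolvable groups. Our purpose is to give a simpler proof of their result.

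\begin{thm}\label{t:main}
There is an algorithm which, given a free group $F$ of any rank and a finitely generated subgroup $H$ of $F$, determines whether $H$ is $\mathbf{Su}$-dense in $F$.
\end{thm}

We keep the overall plan of \cite{MST}, which is to ask whether certain integer polynomials have a common root modulo some prime, and we shorten both of its steps.

In \cite{MST} the polynomials express that a homomorphism is onto while its restriction to $H$ is not. Setting them up requires a separate test for denseness in the pro-abelian topology, Gasch\"{u}tz's lemma, a study of generating sets of the groups $(\mathbb{Z}/p\mathbb{Z})^n\rtimes C$, a normal form for epimorphisms onto these groups, and minors of matrices of commutators. We never test surjectivity. We only ask that $H$ fix a point which $F$ moves, and this is a polynomial condition as it stands.

To decide whether there is a root modulo some prime, \cite{MST} uses theorems of J\"{a}rviniemi \cite{Jarviniemi} and van den Dries \cite{vDries}, Gr\"{o}bner bases, and an effective Nullstellensatz \cite{MW}. We replace these four tools with one short lemma and two exhaustive searches.

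Several of our ingredients have earlier sources. Lemma \ref{l:affine} is a variant of the reduction to primitive groups due to Garonzi, which appears in \cite[Lemmas 4.2 and 4.4]{MST}. Describing affine actions by polynomials is classical: see Fox's calculus \cite{Fox} and de Rham's work on knot groups \cite{deRham}. The statements of Section \ref{s:sys} are known (see \cite{Ax}, \cite{vDries} and \cite[Section 3]{MST}), and we prove them in full. The proof combines a standard use of primitive elements, as in \cite{Koiran}, with Schur's argument on prime divisors of polynomials \cite{Schur}, which is also used in \cite[Proposition 3.6]{MST}. The final check of the primes dividing an integer in the ideal comes from \cite[Corollary 3.7]{MST}.

We also mention two related papers, neither of which is needed below. Chen and Wu \cite{CW} show that the $\mathbf{Su}$-closure of $H$ is finitely generated, by working with one pseudovariety $\mathbf{H}_p\subset\mathbf{Su}$ for each prime $p$. When $F$ and $H$ both have rank two and $H$ maps onto $F/[F,F]$, Wu \cite{Wu} describes the primes for which $H$ is $\mathbf{H}_p$-dense in terms of the roots of a Laurent polynomial.

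The paper is arranged as follows. Section \ref{s:p} contains our conventions and the two textbook results that we quote. Section \ref{s:sys} deals with roots modulo a prime, and Section \ref{s:rl} characterises denseness by means of affine actions. Theorem \ref{t:main} is deduced in Section \ref{s:mainproof}.

\section{Preliminaries}\label{s:p}

In Theorem \ref{t:main}, the group $F$ is specified by a basis $X$, which is either listed or declared to be infinite, and $H$ is specified by finitely many generating words over $X\cup X^{-1}$.

A finite group is supersolvable if it has a normal series with cyclic factors. This property passes to subgroups and quotients, and a nontrivial finite supersolvable group has a normal subgroup of prime order. By the definition of the topology, a subgroup $H$ of a group $G$ is $\mathbf{Su}$-dense if and only if $\varphi(H)=\varphi(G)$ for every homomorphism $\varphi$ from $G$ to a finite supersolvable group.

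For a prime $p$, we write $\mathbb{F}_p$ for the field with $p$ elements and $\mathrm{Aff}(\mathbb{F}_p)$ for the group of maps $z\mapsto az+b$ with $a\in\mathbb{F}_p^*$ and $b\in\mathbb{F}_p$. This group is supersolvable, because the translations form a cyclic normal subgroup with cyclic quotient $\mathbb{F}_p^*$. An \emph{affine action} of $G$ on $\mathbb{F}_p$ is a homomorphism $G\to\mathrm{Aff}(\mathbb{F}_p)$. It need not be faithful or transitive.

We quote the following results from \cite[Chapters IX and V]{Lang}.
\begin{enumerate}[(i)]
\item \emph{The weak Nullstellensatz.} Every proper ideal of $\mathbb{Q}[Y_1,\ldots,Y_n]$ has a zero whose coordinates are algebraic numbers.
\item \emph{The primitive element theorem.} Every finite extension of $\mathbb{Q}$ equals $\mathbb{Q}[\theta]$ for some $\theta$. We may take $\theta\neq 0$, since $\mathbb{Q}=\mathbb{Q}[1]$.
\end{enumerate}

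\section{Polynomial equations modulo a prime}\label{s:sys}

Throughout this section, $J=\{f_1,\ldots,f_m\}$ is a finite subset of $\mathbb{Z}[Y_1,\ldots,Y_n]$. A \emph{root of $J$ modulo $p$} is a point of $\mathbb{F}_p^n$ at which every $f_j$ vanishes.

\begin{lemma}\label{l:root}
If the ideal of $\mathbb{Z}[Y_1,\ldots,Y_n]$ generated by $J$ contains no nonzero integer, then $J$ has a root modulo some prime.
\end{lemma}

\begin{proof}
Clearing denominators shows that $J$ generates a proper ideal of $\mathbb{Q}[Y_1,\ldots,Y_n]$. By (i) and (ii), the $f_j$ therefore have a common zero $(g_1(\theta),\ldots,g_n(\theta))$, where $\theta\neq0$ is algebraic and $g_1,\ldots,g_n\in\mathbb{Q}[T]$. Let $h\in\mathbb{Q}[T]$ be the minimal polynomial of $\theta$, scaled so that $h(0)=1$. Then there are $q_1,\ldots,q_m\in\mathbb{Q}[T]$ with
\begin{equation}\label{e:div}
f_j(g_1(T),\ldots,g_n(T))=h(T)\,q_j(T)\qquad (1\leq j\leq m).
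\end{equation}

Let $D$ be a common denominator for the coefficients of $h$, the $g_i$ and the $q_j$. If $t$ is a multiple of $D^2$, then $h(t)$ is an integer congruent to $1$ modulo $D$. As $h$ is not constant, we can choose such a $t$ with $|h(t)|>1$. Let $p$ be a prime dividing $h(t)$. Then $p$ does not divide $D$, so we may set $T=t$ in (\ref{e:div}) and reduce modulo $p$. This shows that $(g_1(t),\ldots,g_n(t))$ reduces to a root of $J$ modulo $p$.
\end{proof}

\begin{corollary}\label{c:decide}
It is decidable whether $J$ has a root modulo some prime.
\end{corollary}

\begin{proof}
Run two searches in parallel. The first goes through the primes $p$ and the points of $\mathbb{F}_p^n$, looking for a root of $J$. The second goes through the tuples $(u_1,\ldots,u_m)$ of integer polynomials, looking for one such that $\sum_j u_jf_j$ is a nonzero integer $N$. By Lemma \ref{l:root}, at least one search stops. If the first stops, the answer is yes. If the second stops, then $J$ can have a root modulo $p$ only when $p$ divides $N$, and we test these finitely many primes.
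\end{proof}

\section{A reduction to affine actions}\label{s:rl}

The next lemma contains all the group theory that we need.

\begin{lemma}\label{l:affine}
Let $G$ be a group generated by a set $X$ and let $H$ be a subgroup of $G$. The following conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $H$ is not $\mathbf{Su}$-dense in $G$;
\item for some prime $p$, there is an affine action of $G$ on $\mathbb{F}_p$ in which $H$ fixes $0$ and some $x\in X$ sends $0$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) $\Rightarrow$ (a). The images of $H$ and $G$ in the supersolvable group $\mathrm{Aff}(\mathbb{F}_p)$ are different, since only the former fixes $0$.

(a) $\Rightarrow$ (b). Choose a finite supersolvable quotient $L$ of $G$, of least possible order, in which the image $K$ of $H$ is a proper subgroup. Let $A$ be a normal subgroup of $L$ of prime order $p$. By minimality $H$ maps onto $L/A$, so $L=AK$. Hence $A\not\leq K$, and so $A\cap K=1$. Thus $L=A\rtimes K$, and $L$ acts on $A$ by
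$$(ak)\cdot z=a\,(kzk^{-1})\qquad (a,z\in A,\ k\in K).$$
The stabiliser of the identity of $A$ is $K$. Let $G$ act through $L$. Since $K\neq L$, some $x\in X$ moves the identity to a generator of $A$. Identify $A$ with the additive group of $\mathbb{F}_p$ so that this generator becomes $1$. Conjugation by $k$ is then multiplication by a nonzero scalar, and multiplication by $a$ is a translation. So the action is affine and (b) holds.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:mainproof}

Let $X$ be the basis of $F$ and let $w_1,\ldots,w_e$ be the words generating $H$. If $X$ is infinite, some $x\in X$ occurs in none of the $w_j$. The homomorphism $F\to\mathbb{Z}/2\mathbb{Z}$ sending $x$ to $1$ and the rest of $X$ to $0$ is onto and kills $H$, so $H$ is not $\mathbf{Su}$-dense. If $X$ is empty, then $H=F$. We may therefore assume that $X=\{x_1,\ldots,x_d\}$ with $d\geq 1$.

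Take indeterminates $\alpha_i,\beta_i,\gamma_i$ for $1\leq i\leq d$, and set
$$M(x_i)=\begin{pmatrix}\alpha_i&\beta_i\\0&1\end{pmatrix},\qquad
M(x_i^{-1})=\begin{pmatrix}\gamma_i&-\gamma_i\beta_i\\0&1\end{pmatrix}.$$
For a word $w$, let $M(w)$ be the corresponding product of these matrices and let $P_w$ be its upper right entry. Then $P_w$ is an integer polynomial computable from $w$. Consider the system
\begin{align}
\alpha_i\gamma_i-1&=0\qquad(1\leq i\leq d),\label{e:action}\\
P_{w_j}&=0\qquad(1\leq j\leq e),\label{e:fix}\\
(\beta_1-1)\cdots(\beta_d-1)&=0.\label{e:move}
\end{align}

Since $F$ is free on $X$, the solutions of (\ref{e:action}) in $\mathbb{F}_p$ correspond bijectively to the affine actions of $F$ on $\mathbb{F}_p$, with $x_i$ acting as $z\mapsto\alpha_iz+\beta_i$. At such a solution $M(x_i^{-1})$ is the inverse of $M(x_i)$. So $M(w)$ is the matrix of the affine map by which $w$ acts, and $P_w$ is the image of $0$ under $w$. Hence (\ref{e:fix}) says that $H$ fixes $0$, and (\ref{e:move}) says that some $x_i$ sends $0$ to $1$.

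By Lemma \ref{l:affine}, $H$ fails to be $\mathbf{Su}$-dense if and only if (\ref{e:action})--(\ref{e:move}) has a solution modulo some prime. This is decidable by Corollary \ref{c:decide}. $\square$

\bigskip

The same argument decides $\mathbf{Su}$-denseness for finitely generated subgroups of any finitely presented group $\langle x_1,\ldots,x_d\mid r_1,\ldots,r_s\rangle$. Indeed, Lemma \ref{l:affine} holds for every group, and one only has to add to (\ref{e:action}) the equations stating that each $M(r_k)$ is the identity matrix.

\end{document}
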